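\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}

\title{Stationary Cascades and the Garrett--Munk Law\\ for the 2D Boussinesq Wave Kinetic Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
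We construct stationary turbulent spectra for the wave kinetic equation (WKE) of two-dimensional internal gravity waves and prove that they obey the Garrett--Munk law. Kinetic theory does not apply to slow modes, so we prescribe the spectrum in a sector $|\omega|<\eps$. For each admissible profile in that sector and all small $\eps$, we find a spectrum, homogeneous of degree $-3$, that annihilates the full non-hydrostatic collision operator at every frequency $|\omega|\ge\eps$. It exchanges no net energy with the sector at any wave number, and it equals $C|k|^{-3}\omega^{-2}$ up to a relative error $O((\eps/|\omega|)^{1/3})$. This is the spectrum proposed on numerical grounds by Shavit--B\"uhler--Shatah. The energy flux is constant across scales, and it points towards small scales if the slow modes have a sufficiently sharp peak. We also prove that no other continuous positive profile is a limit of regularized solutions, and that the slow sector cannot be dispensed with.
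\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background on internal waves}

Internal waves in the ocean are forced in narrow frequency bands, yet their energy spreads over a broad spectrum whose shape varies little from place to place. The standard description of that shape is due to Garrett and Munk~\cite{GM}. Well above the Coriolis frequency and at small vertical scales, it assigns to the frequency $\omega$ and the vertical wave number $k_2$ an energy density proportional to $\omega^{-2}k_2^{-2}$.

Kinetic theory has long sought to obtain this law as a Kolmogorov--Zakharov (KZ) spectrum, that is, a scale-invariant stationary solution of a WKE with constant energy flux~\cite{ZLF}. In isotropic media such solutions are explicit power laws. For internal waves, scale invariance leaves an unknown function of the direction, which has to solve a nonlinear integral equation~\cite{Balk}. The hydrostatic approximation admits formal power laws~\cite{CZ,LT}, but for most exponents the collision integral diverges~\cite{LPTY}.

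The divergences come from the scale-separated triads singled out by McComas and Bretherton~\cite{MB}. Two of their mechanisms matter here. In \emph{induced diffusion}, a slow mode moves wave action in the $k_2$ direction. In the \emph{parametric subharmonic instability}, a wave decays into two much shorter waves of half its frequency. The high-frequency Garrett--Munk action spectrum does not depend on $k_2$, and it has been known since~\cite{MB,MM} that it is therefore at rest under induced diffusion. A recent formal theory based on that mechanism is given in~\cite{LC}.

\subsection{The turbulent spectrum of Shavit--B\"uhler--Shatah}

Shavit--B\"uhler--Shatah derived the WKE for Boussinesq flow in a vertical plane and observed that a constant flux requires homogeneity $-3$~\cite{SBS1}. In~\cite{SBS2} they removed a sector of slow modes of width $\eps$, inserted a trial power of $|\omega|$ as the angular profile, and located the zero of the collision integral numerically. Letting $\eps\to0$, they arrived at
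\begin{equation}\label{eq:GM}
 n=C\,|k|^{-3}\omega^{-2},\qquad\text{that is,}\qquad n\,dk=C\,\omega^{-2}k_2^{-2}\,d\omega\,dk_2 ,
\end{equation}
with a flux of size $C^2/\eps$. This is the Garrett--Munk law. Further numerical evidence appears in~\cite{LS,SBS3}. The collision integral of \eqref{eq:GM} diverges without regularization, and it was not known whether there is any stationary solution close to it.

\subsection{Mathematical wave kinetic theory}

\subsubsection*{Derivation and well-posedness}
The WKE of the cubic Schr\"odinger equation was derived by Deng--Hani~\cite{DH}. Local solutions for water-wave kinetic equations were constructed in~\cite{PW,DIP}, and stratified models with broadened resonances were treated in~\cite{GST,KLST}. The starting point of the present paper is the work of Xiang~\cite{X}. It proves local well-posedness of the two-dimensional Boussinesq WKE in $L^\infty_m$, $m>4$, with angular cut-offs near $\cos\theta=0$ and $|\cos\theta|=\frac12$, and points out that \eqref{eq:GM} has no rigorous foundation.

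\subsubsection*{Stationary cascades}
The rigorous theory of cascades concerns isotropic equations. Transfer of energy to high frequencies was studied in~\cite{KV,ST}, and stability of KZ spectra in~\cite{CDG,W}. For multicomponent coagulation, stationary flux solutions concentrate along a ray~\cite{FLNV}. We know of no earlier existence theorem for a KZ spectrum whose angular profile has to be solved for, and of no theorem that obtains the Garrett--Munk law from a collision integral.

\subsection{The formal WKE}

A mode is a pair $\alpha=(\sigma,k)$, with $\sigma=\pm1$ and $k=|k|(\cos\theta,\sin\theta)$. Its frequency is $\omega=\sigma\cos\theta$. In the normalization of~\cite{X}, the energy spectrum evolves by $\partial_tn=\cC_\eps(n)$, where
\begin{equation}\label{eq:WKE}
\begin{aligned}
\cC_\eps(n)(\alpha)=\int{}&\chi_\alpha\chi_\beta\chi_\gamma\,\Gamma^2\,\omega_\alpha
\bigl(\omega_\alpha n_\beta n_\gamma+\omega_\beta n_\alpha n_\gamma+\omega_\gamma n_\alpha n_\beta\bigr)\\
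&\times\delta(k_\alpha+k_\beta+k_\gamma)\,\delta(\omega_\alpha+\omega_\beta+\omega_\gamma)\,d\beta\,d\gamma .
\end{aligned}
\end{equation}
Here $\Gamma=\pi^2(\sum\sigma_j\sin\theta_j)(\sum\sigma_j|k_j|)$, with sums over the triad, and $d\beta$ includes the sum over both branches. The factors $\chi_\alpha=\chi(|\omega_\alpha|/\eps)$ allow for a cut-off at low frequency. The original equation is the case $\chi\equiv1$.

\subsection{WKE with a slow sector}

The averaging that leads to \eqref{eq:WKE} breaks down as $\omega\to0$~\cite{SBS2,X}. We therefore regard the modes with $|\omega|<\eps$ as data and impose the equation on all the others.

\begin{definition}
A pair $(\chi,u_0)$ is \emph{admissible} if
\begin{itemize}
\item $\chi:[0,\infty)\to[0,1]$ is Lipschitz and nondecreasing, and $\chi=1$ on $[1,\infty)$;
\item $u_0\in C([0,1])$ is nonnegative, vanishes near $0$, and has $u_0(1)>0$.
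\end{itemize}
A \emph{stationary spectrum} for this pair is a function
\begin{equation}\label{eq:ansatz}
 n(\sigma,k)=|k|^{-3}\,\omega^{-2}\,u(|\omega|/\eps),
\end{equation}
where $u=u_0$ on $[0,1)$ and $u$ is continuous and nonnegative on $[1,1/\eps]$, such that $\cC_\eps(n)=0$ whenever $|\omega|\ge\eps$.
\end{definition}

Two choices of $\chi$ are of particular interest. If $\chi\equiv1$, the collision operator is not modified at all. If $\chi$ and $u_0$ vanish on $[0,1-a]$, we have the zero-frequency cut-off of~\cite{X}. The spectrum is then prescribed only on the transition layer $(1-a)\eps<|\omega|<\eps$, and $a$ may be arbitrarily small. We never use a cut-off near $|\cos\theta|=\frac12$.

\subsection{Main Results}

\begin{theorem}[Existence and the Garrett--Munk law]\label{thm:main}
Let $(\chi,u_0)$ be admissible. There are $\eps_0,K>0$ such that for every $0<\eps<\eps_0$ there exist a stationary spectrum $n_\eps$ and a constant $C_\eps\in[K^{-1},K]$ with
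\[
 K^{-1}\le|k|^3\omega^2n_\eps\le K,\qquad
 \bigl|\,|k|^3\omega^2n_\eps-C_\eps\bigr|\le K\Bigl(\frac{\eps}{|\omega|}\Bigr)^{1/3}
 \qquad\text{for }\eps\le|\omega|\le1 .
\]
The slow sector is neither a source nor a sink of energy: for each $\sigma$ and each $|k|>0$,
\begin{equation}\label{eq:nosource}
 \int_{|\omega|<\eps}\cC_\eps(n_\eps)\,d\theta=0 .
\end{equation}
\end{theorem}

By the symmetrized weak form of \eqref{eq:WKE}, the outward flux of energy through the circle $|k|=r$ is
\begin{equation}\label{eq:flux}
 \Pi=\frac13\int\Bigl(\sum_j\omega_j\one_{|k_j|>r}\Bigr)\Bigl(\sum_j\omega_jn_{j+1}n_{j+2}\Bigr)\chi_1\chi_2\chi_3\,\Gamma^2\,
 \delta\Bigl(\sum_jk_j\Bigr)\delta\Bigl(\sum_j\omega_j\Bigr)\,d\alpha_1d\alpha_2d\alpha_3 ,
\end{equation}
where the members of a triad are labelled by $j\in\mathbb Z/3$.

\begin{theorem}[Energy flux]\label{thm:flux}
The flux of $n_\eps$ does not depend on $r$, and $|\Pi|\le K/\eps$. Moreover, let $y_0\in(\frac34,1)$ satisfy $\chi(y_0)>0$, and let $\varphi\ge0$ be continuous with compact support and integral one. If $\eta>0$ is small enough and $u_0$ is replaced by $u_0+\eta^{-1}\varphi((\cdot-y_0)/\eta)$, then $\Pi\ge1/\eps$ for all sufficiently small $\eps$.
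\end{theorem}

The next result applies to every product cut-off, including the sharp one of~\cite{SBS2}, and assumes nothing about the shape of the slow modes. Weak stationarity is defined in \eqref{eq:weakstat}.

\begin{theorem}[Rigidity of the limit]\label{thm:rigid}
Let $\eps_j\to0$, and let $0\le\chi_j\le1$ be measurable cut-offs equal to $1$ for $|\omega|\ge\eps_j$. Let $n_j=|k|^{-3}g_j(|\omega|)$ be weakly stationary on $\{|\omega|>\eps_j\}$, with $g_j\ge0$ locally bounded on $(0,1]$ and $\int_0^1\chi_jg_j<\infty$. Suppose that $g_j\to g$ locally uniformly on $(0,1]$, where $g$ is continuous and $g(1)>0$. Then
\[
 g(\omega)=g(1)\,\omega^{-2}\qquad\text{and}\qquad\int_0^1\chi_jg_j\,d\omega\to\infty .
\]
\end{theorem}

Taking a constant sequence gives the following consequence.

\begin{corollary}[Necessity of the slow sector]\label{cor:none}
The equation with $\chi\equiv1$ has no solution $|k|^{-3}g(|\omega|)$ that is weakly stationary at all nonzero frequencies and has $0\le g\in L^1(0,1)\cap C((0,1])$ and $g(1)>0$.
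\end{corollary}

\paragraph{Contributions and scope.}
These theorems give the prediction \eqref{eq:GM} a precise meaning and prove it. The slow modes influence the amplitude of the spectrum and its flux, but not its shape at frequencies $|\omega|\gg\eps$.

The proof begins with a closed formula for the angular kernel. At frequencies much larger than $\eps$, this kernel is a symmetric jump operator up to integrable errors. That operator is induced diffusion, and it forces $u$ to be nearly constant. At frequencies comparable to $\eps$ the problem is fully nonlinear and has no small parameter. The danger there is concentration on the harmonics of a single frequency, a configuration that three-wave interactions preserve. We exclude it by comparing the solution with averages of its own translates.

Several tools are borrowed. The heuristic role of induced diffusion comes from~\cite{MB,MM}. Concave test functions are used as in the isotropic theory~\cite{KV,ST}. Lemma~\ref{lem:lower} ends with the classical argument against Bose--Einstein condensation in one dimension. The proof of Proposition~\ref{prop:inner} ends with the reverse maximal inequality of Riesz and Stein~\cite{Riesz,Stein}.

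The results have three limitations. Inside the slow sector we obtain only the averaged equation \eqref{eq:nosource}, so it remains open whether the equation with a product cut-off can also be solved pointwise in its transition layer. We do not determine the sign of $\Pi$ for general $u_0$. We prove neither uniqueness at fixed $\eps$ nor dynamical stability.

\subsection{Organization of the article}

Section~\ref{sec:structure} reduces the collision operator to one variable. Section~\ref{sec:outer} treats frequencies much larger than $\eps$, and Section~\ref{sec:inner} treats frequencies comparable to $\eps$. Theorems~\ref{thm:main}, \ref{thm:flux} and~\ref{thm:rigid} are proved in Sections~\ref{sec:construction}, \ref{sec:flux} and~\ref{sec:rigid}, respectively. The letters $K$ and $c$ denote positive constants that may change from line to line, and we often write $u_x$ for $u(x)$.

\section{Structural Properties and Resonance Geometry}\label{sec:structure}

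\subsection{Scaling and angular representation}

Set $s=\sigma|k|$ and $(\cos\phi,\sin\phi)=\sigma k/|k|$. Then $k=s(\cos\phi,\sin\phi)$, $\omega=\cos\phi$ and $d\alpha=|s|\,ds\,d\phi$, with $s\in\mathbb R$. For a triad, put
\[
 d_j=\sin(\phi_{j+1}-\phi_{j+2}),\qquad S=\sum_j\sin\phi_j .
\]
The momentum constraint says that $s_j=\varsigma d_j$ for some real $\varsigma$, and then $\Gamma=\pi^2\varsigma S(d_1+d_2+d_3)$. Integrating out $s_2$ and $s_3$ produces the Jacobian $|d_1|^{-1}$. For $n=|k|^{-3}g(|\omega|)$ we obtain
\begin{equation}\label{eq:angular}
 \cC_\eps(n)(\alpha_1)=\frac{\pi^4\omega_1}{|k_1|^2}\iint\chi_1\chi_2\chi_3\,W\sum_j\omega_j|d_j|^3g_{j+1}g_{j+2}\;\delta\Bigl(\sum_j\omega_j\Bigr)d\phi_2\,d\phi_3 ,
\end{equation}
where
\[
 W=\frac{S^2(d_1+d_2+d_3)^2}{(d_1d_2d_3)^2}=\frac{16S^2}{(S^2-1)^2}.
\]
For the last equality, let $\psi_j=(\phi_{j+1}-\phi_{j+2})/2$. Then $\sum d_j=-4\prod\sin\psi_j$, and on the resonant set $S^2=|\sum e^{i\phi_j}|^2=1+8\prod\cos\psi_j$.

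\begin{lemma}[Summation over the third direction]\label{lem:sum}
Fix $\phi_1,\phi_2$ and let $e=\cos(\phi_1-\phi_2)$. The sum of $W$ over the two angles $\phi_3$ with $\omega_3=-\omega_1-\omega_2$ is
\[
 \frac4{\omega_1^2\omega_2^2}\Bigl(1-\omega_1^2-\omega_2^2-\frac{\omega_1\omega_2}{1+e}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $e'=\cos(\phi_1+\phi_2)$. Then $\omega_3^2=(1+e)(1+e')$ and $(\sin\phi_1+\sin\phi_2)^2=(1+e)(1-e')$. The two values $S_\pm$ of $S$ therefore satisfy $S_+S_-=1+2e$ and $S_+^2+S_-^2=2-4e'(1+e)$. Hence
\begin{align*}
 (S_+^2-1)(S_-^2-1)&=4(1+e)(e+e'),\\
 S_+^2(S_-^2-1)^2+S_-^2(S_+^2-1)^2&=-8(1+e)\bigl[e+e'+2ee'(1+e)\bigr].
\end{align*}
It remains to insert $e+e'=2\omega_1\omega_2$ and $ee'=\omega_1^2+\omega_2^2-1$.
\end{proof}

Now let $\omega_1=x$ and $\omega_2=y$, with $0<|y|<x$ and $z=x+y<1$, and write $v_x=\sqrt{1-x^2}$. Up to the reflection $\phi_j\mapsto-\phi_j$, there are four configurations of directions with these frequencies. In them $e=xy\pm v_xv_y$ and $|d_3|=xv_y\mp yv_x$, so that
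\[
 \sum_\pm|d_3|^3=2xv_y(x^2+3y^2-4x^2y^2),\qquad \sum_\pm\frac{|d_3|^3}{1+e}=2v_y(x+y-2x^2y).
\]
Summing over the four configurations gives the nonnegative kernel
\begin{equation}\label{eq:T}
 T(x,y):=\frac{z\sum W|d_3|^3}{8x^2y^2v_xv_yv_z}
 =\frac{z\bigl[(x^2+3y^2-4x^2y^2)(1-x^2-y^2)-y(x+y-2x^2y)\bigr]}{x^3y^4v_xv_z}.
\end{equation}

From now on we measure frequencies in units of $\eps$. Put $X=1/\eps$ and $v_x=\sqrt{1-x^2/X^2}$, and rename $\eps^4T(\eps x,\eps y)$ as $T(x,y)$. With $t=y/x$ and $\omega=x/X$, formula \eqref{eq:T} becomes $T=y^{-4}\kappa$, where
\begin{equation}\label{eq:kappa}
 \kappa(x,y)=\frac{1-xz/X^2+t^2(1-6\omega^2+4\omega^4)+2t^3(1-\omega^2)(1-2\omega^2)+(t^4+t^5)\omega^2(4\omega^2-3)}{v_xv_z}.
\end{equation}
We set $T=\kappa=0$ unless $|y|<x\le X$ and $z<X$. Let $n$ be given by \eqref{eq:ansatz}, and put $h=\chi u$ and $p=|\omega|/\eps$. Each unordered pair of frequencies occurs twice in \eqref{eq:angular}, so
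\begin{equation}\label{eq:reduced}
 \cC_\eps(n)=16\pi^4\eps^{-2}|k|^{-2}\,p\,v_p\,\bigl(\chi\cG-h\cL\bigr)(p).
\end{equation}
Here the gain term and the net loss rate are
\begin{align*}
 \cG(p)&=\int_0^{p/2}T(p-y,y)\,h_{p-y}h_y\,dy+\int_0^{X-p}T(p+y,-y)\,h_{p+y}h_y\,dy,\\
 \cL(p)&=\int_0^p\bigl[\chi_{p+y}T(p,y)+\chi_{p-y}T(p,-y)\bigr]h_y\,dy
 +\int_p^X\bigl[\chi_{x+p}T(x,p)-\chi_{x-p}T(x,-p)\bigr]h_x\,dx .
\end{align*}

We fix $b\in(0,\frac12)$ and $B=[1-2a,1]\subset[\frac34,1]$ such that $u_0=0$ on $[0,b]$ and $h_0:=\chi u_0>0$ on $B$. Frequencies in the support of $h$ are then at least $b$, and the only singularities of the kernels are inverse square roots. Consequently, for fixed $X$ and $1\le p\le X$, the kernels of $v_p\cG$ and $v_p\cL$ are continuous functions of $p$ with values in $L^{3/2}$. For bounded $u$, the collision integral thus converges absolutely when $0<|\omega|<1$ and extends continuously to $|\omega|=1$.

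\subsection{Weak forms and conservation of energy}

Collecting the terms that contain a given pair of frequencies gives
\begin{gather}
 \int\Phi\,(\chi\cG-h\cL)\,dp=\iint_{y<x}\cK_\Phi(x,y)\,h_xh_y\,dx\,dy,\label{eq:pair}\\
 \cK_\Phi=\chi_{x+y}T(x,y)\bigl[\Phi_{x+y}-\Phi_x-\Phi_y\bigr]+\chi_{x-y}T(x,-y)\bigl[\Phi_{x-y}+\Phi_y-\Phi_x\bigr].\notag
\end{gather}
We may instead collect the terms that belong to a triad $0<y<x<z=x+y<X$. The same quantity is then
\begin{equation}\label{eq:triad}
 \iint J\,(\Phi_z-\Phi_x-\Phi_y)\,dx\,dy,\qquad
 J=\chi_x\chi_y\chi_z\bigl[T(x,y)u_xu_y-T(z,-y)u_zu_y-T(z,-x)u_zu_x\bigr].
\end{equation}
The choice $\Phi(p)=p$ expresses conservation of energy:
\begin{equation}\label{eq:energy}
 \int_0^Xp\,(\chi\cG-h\cL)\,dp=0 .
\end{equation}
By \eqref{eq:reduced} and \eqref{eq:energy}, every stationary spectrum satisfies \eqref{eq:nosource}. This is where the exponent $-3$ is essential.

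\subsection{Kernel estimates}

For a triad, write $\rho=(v_xv_z)^{-1}$, $t=y/x$ and $\kappa=\kappa(x,y)$. We also introduce the weight
\[
 w(p)=p^{-5/2}v_p^{-1}.
\]

\begin{lemma}\label{lem:kernel}
The following bounds hold with absolute constants.
\begin{enumerate}
\item[(a)] $|\kappa(x,y)-\kappa(z,-y)|\le Kt^3\rho$ and $T(z,-x)\le Kyx^{-5}\rho$.
\item[(b)] $\int_y^{X-y}\bigl(|\kappa-1|+t^2\rho\bigr)\,dx\le Ky$.
\item[(c)] $\kappa\le K\bigl(1+\sqrt{y/(X-z)}\bigr)$. If $\frac12\le y\le1$ and $x$ is large, then $\kappa(x,y)$ and $\kappa(z,-y)$ are both at least $c\,(1+(X-z)^{-1/2})$.
\item[(d)] For $2\le p<X$, the integral $\int\rho\,(1+y)^{-1}x^{-3}\,dy$, taken along $x=p$ or along $z=p$, is at most $Kw(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The term $1-xz/X^2$ in \eqref{eq:kappa} is symmetric in $x$ and $z$, and exchanging them changes the $t^2$ term by $O(t^3)$. This gives the first bound in (a). The second follows from \eqref{eq:T} and $v_y\ge v_x$.

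Put $\kappa_0=\rho\,(1-xz/X^2)$ and $\xi=X-x$. Then
\[
 \kappa_0=\sqrt{1+\rho^2y^2/X^2},\qquad |\kappa-\kappa_0|\le Kt^2\rho,\qquad
 \frac12\le\frac{\rho\sqrt{\xi(\xi-y)}}{X}\le1 .
\]
Hence $0\le\kappa_0-1\le\min(q,q^2)$ with $q=y/\sqrt{\xi(\xi-y)}$, and the integral of this over $\xi>y$ is $O(y)$. For $x\le X/4$ we have $t^2\rho\le2t^2$. For $x\ge X/4$ we have $t^2\rho\le16qy/X$, whose integral is at most $Ky^2X^{-1}\log(2X/y)\le Ky$. This proves (b) and the upper bound in (c).

Since $1-xz/X^2\ge\xi/X\ge y/X$, we have $t^2\rho\le K\kappa_0/x$ when $y\le1$. The lower bound in (c) now follows from $\kappa_0\ge\max(1,q/2)$.

For (d), the integral is $O(p^{-3}\log p)$ when $p\le X/3$. Otherwise we use $v_x^{-1}\le\sqrt{X/(X-x)}$, the same bound for $v_z$, and $\sup_\xi\int_0^\infty(1+y)^{-1}|\xi-y|^{-1/2}dy<\infty$.
\end{proof}

For large $X$, part (c) and formula \eqref{eq:kappa} give
\begin{equation}\label{eq:gainlower}
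 v_p\cG(p)\ge c\int_B\bigl[h(p-y)+h(p+y)\bigr]dy,\qquad1\le p\le X,
\end{equation}
where $h=0$ beyond $X$. The constant may depend on $X$, but it is uniform in $X$ on bounded sets of $p$.

\begin{lemma}[Spreading of positivity]\label{lem:spread}
Let $R\ge4$. Suppose that $u(p)\ge c_0\int_B[h(p-y)+h(p+y)\one_{p+y<R}]\,dy$ on $[1,R]$. Then $u\ge c$ on $[1,R]$, where $c$ depends only on $c_0$, $R$ and $h_0$. The same holds if the right-hand side is replaced by its mean over $[p-\eta,p+\eta]\cap[1,R]$ with $\eta$ small.
\end{lemma}

\begin{proof}
Let $O$ be the set of points of $[1,R]$ that have a neighbourhood on which such a uniform bound holds. It is open and contains the interior of $B+B$. It is stable under the steps $p\mapsto p\pm y$, with $y$ in the interior of $B$, as long as they stay in $[1,R]$. Two opposite steps move a point by any amount smaller than $2a$. Thus $O$ is also closed, so $O=[1,R]$, and we conclude by compactness.
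\end{proof}

\section{Estimates in the Induced-Diffusion Range}\label{sec:outer}

We embed the stationary equation in the damped family
\begin{equation}\label{eq:damped}
 u\,(\cL+\lambda w)=\cG\quad\text{on }[1,X],\qquad\lambda\ge0 ,
\end{equation}
with $u=u_0$ on $[0,1)$. At $p=X$ the equation is understood after multiplication by $v_p$. In this section a bound on $u$ is assumed. It will be recovered in Section~\ref{sec:inner}.

\begin{proposition}[Flatness of bounded solutions]\label{prop:outer}
Let $X$ be large, and let $u$ be a continuous solution of \eqref{eq:damped} with $0\le u\le A$.
\begin{enumerate}
\item[(i)] There is $\Lambda(A)$, independent of $X$, such that $u\le1$ if $\lambda\ge\Lambda(A)$.
\item[(ii)] If $\lambda\le\Lambda$, then, with $K=K(A,\Lambda)$,
\begin{equation}\label{eq:flat}
 |u(p)-u(X)|\le Kp^{-1/3},\qquad
 \mathcal E(R):=\iint_{x\ge R}\frac{h_y}{y^4}\,\kappa\,(u_z-u_x)^2\le KR^{-3/2}\quad(R\ge1).
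\end{equation}
\item[(iii)] Let $\lambda\le\Lambda$, let $p$ range over a bounded set, and let $R\le X/2$ be large. The part of $\cG(p)$ in which the integration variable exceeds $R$ is $O(R^{-3})$. For $p\ge b$, the corresponding part of $\cL(p)$ is $-u(X)p^{-3}+O(R^{-1/3})$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the equation as a jump process.}
By Lemma~\ref{lem:kernel}(a), for $x\ge1$,
\begin{equation}\label{eq:JE}
 J=\frac{h_y}{y^4}\,\kappa\,(u_x-u_z)+E,\qquad|E|\le\frac{K\rho}{(1+y)x^3}.
\end{equation}
The integral $\int_p^{X-p}(u_x-u_{x+p})\,dx$ telescopes and is $O(p)$. Lemma~\ref{lem:kernel}(b) then gives $|\int J(x,p)\,dx|\le Kp^{-3}$ for $p\ge2$. Put
\[
 f(p)=\lambda wu+\int J(x,p)\,dx=\lambda wu+O(w).
\]
For bounded $\Phi$ supported in $[2,X]$, formula \eqref{eq:triad} yields
\begin{equation}\label{eq:weakouter}
 \iint J\,(\Phi_z-\Phi_x)=\int f\,\Phi .
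\end{equation}
By Lemma~\ref{lem:kernel}(d), the pointwise form of this identity for $p\ge2$ is
\begin{equation}\label{eq:pointouter}
 \int\frac{h_y}{y^4}\Bigl\{\kappa(p-y,y)\,[u_{p-y}-u_p]+\kappa(p,y)\,[u_{p+y}-u_p]\Bigr\}dy=\lambda wu+O(w).
\end{equation}

Next let $p\ge b$ be bounded. Shifting the variable in the second term and using Lemma~\ref{lem:kernel}(a),(b), we find
\begin{equation}\label{eq:tail}
 p^4\!\int_R^X\!\bigl[T(x,p)-T(x,-p)\bigr]u_x\,dx
 =\int_R^{X-p}\!\kappa(x,p)(u_x-u_{x+p})\,dx-\int_R^{R+p}\!\kappa(x,-p)u_x\,dx+O(R^{-1}).
\end{equation}
The same two parts of the lemma give the assertion about $\cG$ in (iii). In particular, $\cG$ and $|\cL|$ are bounded on $[1,2]$.

We can now prove (i). Let $p$ be a maximum point of $u$ on $[1,X]$. If $p\ge2$, the left side of \eqref{eq:pointouter} is nonpositive. If $p\le2$, we use \eqref{eq:damped} directly. In both cases $\lambda u(p)\le K(A)$.

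From now on $\lambda\le\Lambda$, so that $|f|\le Kw$. It suffices to prove \eqref{eq:flat} for large $p$ and $R$.

\emph{Step 2: an energy estimate.}
Let $\varphi$ vanish for $p\le R/2$, equal $1$ for $p\ge R$, and be linear in between. Let $\tilde u=u-C$ with $C\in[0,A]$. We test \eqref{eq:weakouter} with $\varphi^2\tilde u$ and use
\[
 (\tilde u_z-\tilde u_x)(\varphi_z^2\tilde u_z-\varphi_x^2\tilde u_x)=(\varphi_z\tilde u_z-\varphi_x\tilde u_x)^2-\tilde u_x\tilde u_z(\varphi_z-\varphi_x)^2 .
\]
The terms with $E$ and $f$ are at most $K\int_{R/4}^Xw\le KR^{-3/2}$. Also $|\varphi_z-\varphi_x|\le2y/R$, and $\int_y^R\kappa\,dx\le KR$. Therefore
\begin{equation}\label{eq:cacc}
 \mathcal E(R)\le KR^{-1}\sup_{p\ge R/4}|u-C|^2+KR^{-3/2}\le K/R .
\end{equation}

\emph{Step 3: local oscillation.}
We have $h_y\kappa\ge c$ for $y\in B$ and large $x$. If $|x-x'|\le a$, the points $q$ with $x-q\in B$ and $x'-q\in B$ form a set of measure at least $a$. Comparing $u_x$ and $u_{x'}$ with $u_q$ gives
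\[
 \iint_{x,x'\ge R+1,\ |x-x'|\le a}(u_x-u_{x'})^2\le K/R .
\]
Let $m(p)$ be the mean of $u$ over $[p-1,p]$. We take $R=p/4$, chain short intervals, and apply the Cauchy--Schwarz inequality. For a unit interval $I\subset[p/2,X]$ at distance $j$ from $p$, this gives $\int_I|u-m(p)|^2\le K(1+j)/p$. Since $u$ is bounded,
\[
 \|u-m(p)\|_{L^3(I)}\le K\bigl((1+j)/p\bigr)^{1/3}.
\]
Equation \eqref{eq:pointouter} expresses $u_p$ as a weighted mean of the values $u_{p\pm y}$. By Lemma~\ref{lem:kernel}(c), the total weight is at least $c(1+(X-p)^{-1/2})$. The normalized weights are thus at most $Ky^{-7/2}(1+|X-p-y|^{-1/2})\one_{y\ge b}$, and the error is $O(p^{-2})$. H\"older's inequality on unit intervals gives $|u_p-m(p)|\le Kp^{-1/3}$. Hence
\begin{equation}\label{eq:osc}
 |u_p-u_q|\le K\Bigl(\frac{1+|p-q|}{p}\Bigr)^{1/3},\qquad p/2\le q\le X .
\end{equation}

\emph{Step 4: comparison of different scales.}
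Let $R\le R'\le\min(2R,X)$, and test \eqref{eq:weakouter} with $\Phi=\min((p-R)_+,R'-R)$. The terms with $E$ and $f$ are $O(R^{-1/2})$. In the main term, the range $y>R/4$ contributes $O(R^{-1})$.

For $y\le R/4$ we replace $\kappa$ by $1$. By \eqref{eq:osc} and Lemma~\ref{lem:kernel}(b), this changes the $x$-integral by $O(y^2(y/R)^{1/3})$. Write $\Phi_{x+y}-\Phi_x=\int_0^y\one_{R<x+s<R'}\,ds$. For each $s$ the $x$-integral telescopes, and \eqref{eq:osc} gives
\[
 \int_{x<X-y}(u_x-u_{x+y})(\Phi_{x+y}-\Phi_x)\,dx=y^2\bigl[u(R)-u(R')\bigr]+O\bigl(y^2(y/R)^{1/3}\bigr).
\]
We integrate against $h_yy^{-4}$ and use $\int_Bh_yy^{-2}\ge c$. The result is $|u(R)-u(R')|\le KR^{-1/3}$. Summing over dyadic scales proves the first bound in \eqref{eq:flat}. The second follows from \eqref{eq:cacc} with $C=u(X)$.

Finally, we insert the first bound in \eqref{eq:tail}. The first integral on the right is $O(R^{-1/3})$, by telescoping and Lemma~\ref{lem:kernel}(b). The second is $p\,u(X)+O(R^{-1/3})$. This proves (iii).
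\end{proof}

\section{A Priori Estimates for the Hydrostatic Limit Problem}\label{sec:inner}

As $X\to\infty$, the kernel converges to
\[
 T_0(x,y)=y^{-4}(1+t^2+2t^3),\qquad t=y/x .
\]
In this section $X=\infty$, $w=p^{-5/2}$, and $\cG_0,\cL_0$ denote the corresponding operators. Since $\chi$ is nondecreasing, the kernel $l(p,x)$ of $\cL_0$ is nonnegative. It is continuous across $x=p$ because $T_0(p,-p)=0$. For $p,x\ge b$,
\begin{equation}\label{eq:l}
 l(p,x)+|\partial_pl(p,x)|\le K\bigl(x^{-4}\one_{x<p+1}+p^{-1}x^{-3}\one_{x>p}\bigr).
\end{equation}

By Proposition~\ref{prop:outer}(iii), the high frequencies leave a trace in the limit: they amplify each low mode. Accordingly, a \emph{limit solution} is a bounded, continuous, positive function $u$ on $[1,\infty)$, with a limit $C$ at infinity, such that for some $\lambda\ge0$
\begin{gather}
 u\,\ell=\cG_0\quad\text{on }[1,\infty),\qquad\ell:=\cL_0-Cp^{-3}+\lambda w,\label{eq:inner}\\
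 \int_0^1p\,\chi\cG_0\,dp+\lambda\int_1^\infty pwu\,dp=\int_0^1p\,h\,(\cL_0-Cp^{-3})\,dp .\label{eq:balance}
\end{gather}
As before, $h=h_0$ on $[0,1)$. Equation \eqref{eq:balance} is the limit of \eqref{eq:energy}.

\begin{proposition}[A priori bounds for limit solutions]\label{prop:inner}
There is $A_0\ge1$, depending only on $(\chi,u_0)$, such that every limit solution satisfies $u\le A_0$. If $\lambda\le\Lambda$, then also $u\ge c$ and $\ell\ge c$, where $c$ depends only on $(\chi,u_0)$ and $\Lambda$.
\end{proposition}

The problem is invariant under multiplication of $(h,C,\lambda)$ by a positive constant. For the rest of this section we normalize
\[
 \int_0^\infty\frac{h}{p^2}\,dp=1,\qquad\text{and put}\qquad M_0=\int_0^1\frac h{p^2}\,dp .
\]
The amplitude $M_0$ of the slow modes is now unknown, and we must bound it from below. Before proving the proposition, we establish four lemmas. In the first three, the constants depend on $u_0$ only through $b$ and an upper bound for $\int_0^1h_0\big/\int_{3/4}^1h_0$. This will be used in Section~\ref{sec:flux}.

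\subsection{Concave test functions}

For $Y\ge1$, let $\Phi_Y=\min(p,Y)$ and $D(Y)=-\iint_{y<x}\cK_{\Phi_Y}h_xh_y$. The kernel vanishes if $x+y\le Y$. Otherwise $\chi_{x+y}=1$, and with $\Phi=\Phi_Y$ we have
\begin{align*}
 -\cK_{\Phi}={}&y^{-4}\Bigl[(1+t^2)(y-|x-Y|)_++2t^3(2\Phi_y-\Phi_{x+y}+\Phi_{x-y})\Bigr]\\
 &+(1-\chi_{x-y})\,T_0(x,-y)\,(\Phi_{x-y}+\Phi_y-\Phi_x).
\end{align*}
Each term is nonnegative, by concavity. Thus, for $b\le y<x$,
\begin{equation}\label{eq:Kbounds}
 \frac{(y-|x-Y|)_+}{y^4}\le-\cK_{\Phi_Y}\le\frac{2(y-|x-Y|)_+}{y^4}+K\,\frac{\min(y,Y)}{yx^3}\,\one_{x+y>Y}.
\end{equation}
Equations \eqref{eq:pair}, \eqref{eq:inner} and \eqref{eq:balance} give
\begin{equation}\label{eq:D}
 D(Y)=C\int_0^\infty\Phi_Y\,\frac{h}{p^3}\,dp+\lambda\int_Y^\infty(p-Y)\,wu\,dp .
\end{equation}
To justify this, truncate $\Phi_Y$ smoothly at a scale $R$. The discarded part is bounded and has second derivative $O(R^{-2})$. Since $h$ is bounded, it contributes $O(1/R)$ to the right side of \eqref{eq:pair}.

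\begin{lemma}[Bounds on averages]\label{lem:avg}
For all $\lambda\ge0$ we have $C\le K$, $D\le K$ and $\sup_Y\int_Y^{Y+1}h\le K$. Moreover, there is a constant $R_0$ such that
\begin{equation}\label{eq:R0}
 \int_0^{R_0}\frac h{p^2}\ge\frac12,\qquad\int_{|x-Y|<b/2}h\le KD(Y)\quad\text{for }Y\ge R_0+1 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Kbounds}, $-\cK_{\Phi_1}\le Kx^{-2}y^{-2}$, so $D(1)\le K$. This bounds both terms of \eqref{eq:D} at $Y=1$. Since $\ell(1)\ge0$, we have $C\le K+\lambda$. If $\lambda$ is large, the bound on the second term gives $\int_2^\infty h/p^2\le\frac12$. The bound on the first term then gives $C\le K$. Hence $C\le K$ in all cases, and \eqref{eq:D} gives $D(Y)\le C+D(1)\le K$.

For $x\ge R\ge1$ and $y<x$ we have $\int_R^\infty(y-|x-Y|)_+Y^{-2}\,dY\ge y^2/(8x^2)$. Therefore
\[
 1-\Bigl(\int_0^R\frac h{p^2}\Bigr)^2=2\iint_{y<x,\ x>R}\frac{h_xh_y}{x^2y^2}\le16\int_R^\infty\frac{D(Y)}{Y^2}\,dY\le\frac KR .
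\]
This proves the first part of \eqref{eq:R0}. The second follows by restricting the lower bound in \eqref{eq:Kbounds} to $y\le R_0$. It implies the bound on unit intervals for large $Y$, and for bounded $Y$ that bound follows from the normalization.
\end{proof}

\subsection{Lower bounds}

For $p\ge2$, define
\[
 \cA f(p)=\int_0^{p/2}T_0(p+y,-y)\,h_y\,\bigl[f_{p+y}+f_{p-y}-2f_p\bigr]dy .
\]
In this range $1\le y^4T_0(p+y,-y)\le2$. Both $T_0(p-y,y)$ and $\frac12[T_0(p,y)+T_0(p,-y)]$ exceed $T_0(p+y,-y)$, by at most $K/(yp^3)$. The terms with $y>p/2$ are controlled by \eqref{eq:l} and Lemma~\ref{lem:avg}. Thus
\begin{equation}\label{eq:A}
 -Kp^{-5/2}u(p)\le\cG_0-u\cL_0-\cA u\le Kp^{-5/2}\sup h,\qquad p\ge2 .
\end{equation}

\begin{lemma}[Pointwise lower bounds]\label{lem:lower}
If $\lambda\le\Lambda$, then $u\ge c$ and $c\le\ell\le K$ on $[1,\infty)$, with constants that also depend on $\Lambda$.
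\end{lemma}

\begin{proof}
By \eqref{eq:l}, $\ell$ is bounded above and Lipschitz. In particular, $u\ge c\,\cG_0$.

\emph{Step 1: averages from below.}
By \eqref{eq:R0}, for large $Y$ the last term of \eqref{eq:D} is at most $KY^{-1/2}\sup_{Y'\ge Y}D(Y')$. Hence $D\le2C$ on some fixed half-line $[Y_1,\infty)$.

On the other hand, $\int_Ih\ge c$ for $I=[\frac34,R_0]$. Moreover $u\ge c\,\cG_0$ gives $\int_{I+I}u\ge c(\int_Ih)^2$. After finitely many doublings we find a bounded interval beyond $Y_1$ on which $h$ has mass at least $c$. By \eqref{eq:R0} we get $C\ge c$, and then \eqref{eq:D} gives $D(Y)\ge c$ for all $Y$.

The upper bound in \eqref{eq:Kbounds} and Lemma~\ref{lem:avg} yield
\[
 D(Y)\le K\int\frac{h_x\,dx}{1+|x-Y|^2}+\frac KY .
\]
Consequently there are constants $L\ge2$ and $c_1>0$ such that
\begin{equation}\label{eq:window}
 \int_{p+1}^{p+L}u\ge c_1\qquad\text{for all }p\ge L .
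\end{equation}

\emph{Step 2: a barrier.}
By \eqref{eq:inner} and \eqref{eq:A}, we have $\cA u\le K_1p^{-5/2}u$. Let $\vartheta\ge0$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $R_1\ge2(L+R_0)$ and $R\ge8R_1$, put
\[
 \psi(p)=(p-R_1)_+^{5/4}\,\vartheta(p/R).
\]
For $R_1\le p\le R/2$, convexity and \eqref{eq:R0} give $\cA\psi\ge cp^{-3/4}$. We fix $R_1$ so large that this exceeds $K_1p^{-5/2}\psi$. For $p\ge R/2$, both quantities are $O(R^{-3/4})$. Thus
\begin{equation}\label{eq:barrier}
 K_1p^{-5/2}\psi-\cA\psi\le KR^{-3/4}\qquad\text{on }[R_1,\infty).
\end{equation}

Let $m=\min_{[1,L]}u$. Let $\mu>0$ be the minimum of $u/\psi$ on $\{\psi>0\}$, attained at $p_*$. Then $u\ge\mu$ on $[R_1+1,R_1+2L]$. For $p\in[1,L]$, \eqref{eq:window} gives
\[
 \cG_0(p)\ge c\int_{R_1+1}^{R_1+L}u_yu_{p+y}\,dy\ge c\mu .
\]
Hence $m\ge c\mu$, with $c$ independent of $R$.

Suppose that $\mu L\sup\psi\le c_1/2$. The function $u-\mu\psi$ is nonnegative and vanishes at $p_*$, so
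\[
 \cA(u-\mu\psi)(p_*)\ge c\,m\int_1^L(u-\mu\psi)(p_*+y)\,dy\ge c\,m\ge c\mu .
\]
By \eqref{eq:barrier}, the left side is at most $K\mu R^{-3/4}$. This is a contradiction once $R$ is fixed large enough. Therefore $\mu\ge c$, and so $m\ge c$. For $p\ge L$ we now have $\cG_0(p)\ge cm\int_1^Lu_{p+y}\,dy\ge c$. Thus $u\ge c$ and $\cG_0\ge c$ on all of $[1,\infty)$.

\emph{Step 3: the loss rate.}
Since $\ell$ is Lipschitz,
\[
 K\ge\int_p^{p+1}u=\int_p^{p+1}\frac{\cG_0}{\ell}\ge\int_0^1\frac{c\,ds}{\ell(p)+Ks}.
\]
The last integral diverges as $\ell(p)\to0$. Hence $\ell(p)\ge c$.
\end{proof}

\begin{lemma}[The slow modes control the amplitude]\label{lem:M0}
For all $\lambda\ge0$, we have $M_0\ge c$.
\end{lemma}

\begin{proof}
By \eqref{eq:l}, the right side of \eqref{eq:balance} is at most $KM_0$. If $\lambda\ge1$, the left side is at least $\int_1^\infty u/p^2=1-M_0$. If $\lambda\le1$, Lemma~\ref{lem:lower} gives $u\ge c$. Then $\cG_0\ge c$ on $[\frac12,1]$, and the left side is at least $c$.
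\end{proof}

The normalizing factor is therefore bounded above and below. From now on constants may depend on $u_0$, and $h\le K$ on $[0,1)$.

\subsection{Exclusion of concentration}

A narrow peak at one frequency produces narrow peaks at its multiples, and Lemma~\ref{lem:avg} does not rule this out. The next lemma shows that every peak must be followed by a slowly decaying tail. In this subsection $u$ is extended by zero to $p<1$.

\begin{lemma}[One-sided maximal inequality]\label{lem:max}
If $\lambda\le\Lambda$, then for $0<\eta\le1$ and $p\ge1$,
\[
 \bar u(p):=\frac1\eta\int_0^\eta u(p-s)\,ds\le Ku(p).
\]
\end{lemma}

\begin{proof}
Let $T^*(x,y)=T_0(\max(x,y),\min(x,y))$. For $f,g$ supported in $[1,\infty)$, put
\[
 G[f,g](p)=\int_1^\infty\Bigl[\tfrac12T^*(p-y,y)f_{p-y}+T_0(p+y,-y)f_{p+y}\Bigr]g_y\,dy .
\]
By Lemma~\ref{lem:avg}, the terms of $\cG_0$ that involve a slow mode are bounded. Hence
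\begin{equation}\label{eq:Guu}
 G[u,u]\le\ell u\le G[u,u]+K .
\end{equation}
The two kernels in $G$ are Lipschitz in $p$, with constants $K\min(y,p-y)^{-4}$ and $Ky^{-4}$, and $\ell$ is Lipschitz too. We write the upper bound in \eqref{eq:Guu} at $p-s$, replace $\ell$ and the kernels by their values at $p$, and average over $s$. Each error is $O(\eta)$ times an average of $u$ over an interval of length $\eta$, so it is bounded by Lemma~\ref{lem:avg}. This gives
\[
 \ell\,\bar u\le G[\bar u,u]+K .
\]

Let $m=\inf_{p>1}u/\bar u$. The ratio tends to $1$ at infinity, because $C>0$, and it tends to infinity as $p\downarrow1$. So if $m\le\frac12$, the infimum is attained at some $p$. At that point
\[
 0=\ell\,(u-m\bar u)\ge G[u-m\bar u,u]-Km\ge c\int_1^2(u-m\bar u)(p+y)\,dy-Km\ge c-Km ,
\]
where we used Lemmas~\ref{lem:avg} and~\ref{lem:lower}. Hence $m\ge c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inner}]
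The lower bounds follow from Lemmas~\ref{lem:lower} and~\ref{lem:M0}. Let $U=\sup u$. We may assume that $U$ exceeds both $C$ and $\sup_{[0,1)}h$, since these are bounded. Then $U$ is attained at some point $p$.

If $p\ge2$, then $\cA u(p)\le0$, and \eqref{eq:inner} and \eqref{eq:A} give $\lambda w(p)U\le Kw(p)U$. If $p\le2$, the same inequality follows from $\cG_0\le KU$. Hence $\lambda\le\Lambda_0$ for a fixed constant $\Lambda_0$, and we may apply Lemmas~\ref{lem:lower} and~\ref{lem:max} with $\Lambda=\Lambda_0$.

In the first term of $G$ we use symmetry to restrict to $y\le p/2$. For any $N\ge1$, splitting according to the size of $u_y$ in \eqref{eq:Guu} gives
\[
 U\le K_2N+K_2U\int_{\{u>N\}}u_y\,y^{-4}\,dy .
\]
Take $N=U/(2K_2)$, which we may assume is large. By Lemma~\ref{lem:avg}, there is a fixed $R_2$ such that $f=u\one_{[1,R_2]}$ satisfies $\int_{\{f>N\}}f\ge c$.

Let $f^*(p)=\sup_{\eta>0}\eta^{-1}\int_{p-\eta}^pf$. The rising sun lemma~\cite{Riesz} states that
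\[
 |\{f^*>\tau\}|=\frac1\tau\int_{\{f^*>\tau\}}f\qquad(\tau>0).
\]
Since $f^*\ge f$ almost everywhere, this is at least $c/\tau$ for $\tau\le N$. Let $\tau_0=\int f\le K$. For $\tau\ge\tau_0$ only intervals of length at most one matter, so Lemma~\ref{lem:max} gives $\{f^*>\tau\}\subset\{p\in[1,R_2+1]:Ku(p)>\tau\}$. Integrating in $\tau$,
\[
 c\log(N/\tau_0)\le K\int_1^{R_2+1}u\le K .
\]
This bounds $N$, and hence $U$.
\end{proof}

\section{Construction of the Stationary Spectra}\label{sec:construction}

\subsection{Compactness}

The gain term behaves like a convolution, so it does not damp fine oscillations by itself. A positive lower bound on the solutions makes up for this.

\begin{lemma}[Absence of oscillations]\label{lem:noosc}
Let $u$ be bounded above and below by positive constants on an interval. Let $r_j$ be uniformly bounded, with $u+r_j\ge c>0$. Let $\cB_j$ be symmetric bilinear maps that preserve nonnegativity. Suppose that, uniformly on the interval,
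\[
 r_j=\cB_j[r_j,r_j]+o(1),\qquad\cB_j[u,r_j]=o(1),\qquad\cB_j[u,u]\le u+o(1).
\]
Then $r_j\ge-o(1)$ uniformly.
\end{lemma}

\begin{proof}
Let $m=\limsup_j\sup(-r_j/u)_+$, so that $m<1$. If $m'>m$ and $j$ is large, then $r_j+m'u\ge0$. Hence
\[
 0\le\cB_j[r_j+m'u,r_j+m'u]\le r_j+m'^2u+o(1).
\]
It follows that $m\le m^2$, so $m=0$.
\end{proof}

In both applications below, $r_j\to0$ weakly-$*$ and the kernels of $\cB_j$ lie in $L^{3/2}$. The lemma then gives $r_j\to0$ in $L^1_{\rm loc}$, and hence in $L^3_{\rm loc}$. So $\cB_j[r_j,r_j]\to0$, and therefore $r_j\to0$, locally uniformly.

\begin{proposition}[Convergence to a limit solution]\label{prop:conv}
Let $X_j\to\infty$, and let $u_j$ solve \eqref{eq:damped} on $[1,X_j]$, with $0\le u_j\le A$ and $\lambda_j\le\Lambda$. Then, along a subsequence, $\sup_{[1,X_j]}|u_j-u|\to0$ for some limit solution $u$ with $\lambda=\lim\lambda_j$.
\end{proposition}

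\begin{proof}
Extend $u_j$ by the constant $u_j(X_j)$. Along a subsequence, $u_j\to u$ weakly-$*$, $u_j(X_j)\to C$ and $\lambda_j\to\lambda$. By \eqref{eq:flat}, $|u-C|\le Kp^{-1/3}$.

By Proposition~\ref{prop:outer}(iii), the loss rates converge locally uniformly to $\cL_0-Cp^{-3}$. The gain terms converge weakly to $\cG_0$, because $h_j\otimes h_j\to h\otimes h$ weakly-$*$. So \eqref{eq:inner} holds almost everywhere, and \eqref{eq:energy} gives \eqref{eq:balance}.

By \eqref{eq:gainlower} and Lemma~\ref{lem:spread}, $u_j\ge c_R$ on each interval $[1,R]$. Thus $\cG_0$ is positive and continuous, $\ell\ge\cG_0/A$, and $u=\cG_0/\ell$ is continuous. Hence $u$ is a limit solution. Proposition~\ref{prop:inner} gives $C>0$ and $\inf\ell>0$. Together with \eqref{eq:flat}, this shows that $u_j\ge c$ on all of $[1,\infty)$ for large $j$.

We apply Lemma~\ref{lem:noosc} to $r_j=u_j-u$ and $\cB[f,g]=(G[f,g]+G[g,f])/(2\ell)$. Its hypotheses hold uniformly on compact sets, since the terms linear in $r_j$ tend to zero there. They hold uniformly on $[1,\infty)$ because $|r_j|\le Kp^{-1/3}+o(1)$ and $u\to C$. The same bound upgrades locally uniform convergence to uniform convergence.
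\end{proof}

\subsection{The fixed point argument}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $A=A_0+3$. Propositions~\ref{prop:outer}(i), \ref{prop:inner} and~\ref{prop:conv} imply that, for all sufficiently large $X$,
\begin{equation}\label{eq:apriori}
 \text{if $u$ solves \eqref{eq:damped} for some $\lambda\ge0$ and $0\le u\le A$, then $u\le A_0+1$.}
\end{equation}
Fix such an $X$. Write $\tilde\cG=v_p\cG$ and $\tilde\ell=v_p(\cL+\lambda w)$. Choose $\lambda^*$ so large that $\tilde\ell\ge\tilde\cG$ whenever $\lambda\ge\lambda^*$ and $0\le u\le A$. We let the damping depend on the unknown through
\[
 \lambda(u)=\lambda^*\bigl(\|u\|_\infty-A_0-1\bigr)_+ .
\]
Let $P_jf(p)$ be the mean of $f$ over $[p-1/j,p+1/j]\cap[1,X]$. For $0<\nu\le1$, the map
\[
 u\longmapsto\min\Bigl\{A,\ P_j\Bigl[\frac{\tilde\cG}{\max(\tilde\ell,\nu)}\Bigr]\Bigr\},\qquad\lambda=\lambda(u),
\]
is continuous and compact on $\{u\in C([1,X]):0\le u\le A\}$. By Schauder's theorem it has a fixed point $u_j$. If $\|u_j\|_\infty=A$, then $\lambda(u_j)\ge\lambda^*$ and $u_j\le1$, which is absurd. So the truncation at $A$ is inactive.

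The denominator is bounded above independently of $\nu$ and $j$. By \eqref{eq:gainlower} and Lemma~\ref{lem:spread}, for large $j$ we have $u_j\ge c_2$ and $\tilde\cG\ge c_2$, with $c_2$ independent of $\nu$ and $j$. We fix $\nu<c_2/A$.

Along a subsequence, $u_j\to u$ weakly-$*$ and $\lambda(u_j)\to\lambda$. The functions $\tilde\ell$ converge uniformly, and the functions $\tilde\cG$ converge weakly. Hence $u=\tilde\cG/\max(\tilde\ell,\nu)$, and $u$ is continuous. Since $u\le A$ and $\tilde\cG\ge c_2$, the maximum exceeds $\nu$. Thus $u$ solves \eqref{eq:damped}.

Let $\tilde\cG[\cdot,\cdot]$ be the symmetric bilinear form of $\tilde\cG$, applied to functions supported in $[1,X]$. Lemma~\ref{lem:noosc}, with $\cB_j=P_j(\tilde\cG[\cdot,\cdot]/\tilde\ell)$, shows that $u_j\to u$ uniformly. Therefore $\lambda=\lambda(u)$. By \eqref{eq:apriori}, $\lambda(u)=0$.

We have constructed a stationary spectrum with $u\le A$. The asymptotic formula, with $C_\eps=u(X)$, is \eqref{eq:flat}. The uniform lower bound for large $X$ follows from Propositions~\ref{prop:conv} and~\ref{prop:inner}. Finally, \eqref{eq:nosource} follows from \eqref{eq:energy}.
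\end{proof}

\section{The Energy Flux}\label{sec:flux}

\begin{proof}[Proof of Theorem~\ref{thm:flux}]
\emph{Step 1: a formula for the flux.}
In \eqref{eq:flux}, the scale $\varsigma$ of the triad enters only through
\[
 \int\sum_j\omega_j\one_{|\varsigma d_j|>r}\,\frac{d\varsigma}{|\varsigma|}=2\sum_j\omega_j\log|d_j| .
\]
So $\Pi$ does not depend on $r$.

Index the members of a triad by their frequencies $y<x<z$, and index its four configurations by $\tau$. Put $\hat d_x=|d_x|/\eps$ and $\mu_x=x\hat d_x$, and likewise for $y$ and $z$. By \eqref{eq:T}, we have $J=\sum_\tau J_\tau$ with
\[
 J_\tau=\chi_x\chi_y\chi_z\,N_\tau\bigl(\mu_z^3u_xu_y-\mu_x^3u_zu_y-\mu_y^3u_zu_x\bigr),\qquad N_\tau=\frac{\eps^4W}{8(xyz)^2v_xv_yv_z}.
\]
Define
\[
 \Delta_\tau=z\log\frac{\hat d_z}z-x\log\frac{\hat d_x}x-y\log\frac{\hat d_y}y .
\]
Using \eqref{eq:triad} with $\Phi=p\log p$, and stationarity for $p\ge1$, we obtain
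\begin{equation}\label{eq:fluxformula}
 \frac{\eps\Pi}{128\pi^4}=\iint\sum_\tau J_\tau\Delta_\tau\,dx\,dy+\int_0^1p\log p\,(\chi\cG-h\cL)\,dp .
\end{equation}

\emph{Step 2: triads with $z>R$.}
Each $\hat d$ lies between the difference and the sum of the other two frequencies. Thus
\[
 y\le\hat d_y\le x+z,\qquad x\le\hat d_x\le x+2y,\qquad x-y\le\hat d_z\le z,
\]
and $|\Delta_\tau|\le Ky\log\frac3{t(1-t)}$. For $t\ge\frac12$ we have $|J_\tau|\le Kx^{-4}v_z^{-1}$, and these triads contribute $O(1/R)$.

Let $t\le\frac12$. Apply Lemma~\ref{lem:sum} to the pair $(x,z)$, for which $1+e\ge d_y^2/2$. This gives $\eps^4W\le K/(x\hat d_y)^2$. Conservation of horizontal momentum gives $|\mu_z-\mu_x|\le\mu_y$. Hence $N_\tau|\mu_z^3-\mu_x^3|\le K\rho/(xy)^2$, and so
\[
 |J_\tau|\le\frac{h_y}{y^4}\,\kappa\,|u_x-u_z|+\frac{K\rho}{(1+y)^2x^2}.
\]
By Lemma~\ref{lem:kernel}(d), the second term contributes $O(R^{-1/2}\log R)$. On a dyadic block $R'\le x\le2R'$, the Cauchy--Schwarz inequality and \eqref{eq:flat} bound the contribution of the first term by
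\[
 K\log R'\cdot\mathcal E(R')^{1/2}(R')^{1/2}\le K(R')^{-1/4}\log R' .
\]
Altogether, the triads with $z>R$ contribute $O(R^{-1/5})$, uniformly in $\eps$. The rest of \eqref{eq:fluxformula} is bounded for fixed $R$. This proves $|\Pi|\le K/\eps$.

\emph{Step 3: triads with $z\le R$.}
Let $\eps\to0$ along a sequence for which the profiles converge to a limit solution, as in Proposition~\ref{prop:conv}. If the three numbers $\sin\phi_j$ have the same sign, then $\eps^4W\to0$. Otherwise one index $j$ has the opposite sign to the other two, $k$ and $l$. In that case, to leading order,
\[
 |S|=1+\omega_k\omega_l,\qquad W=\frac4{\omega_k^2\omega_l^2},\qquad|d_j|=|\omega_k-\omega_l|,\qquad|d_k|=|\omega_k|,\qquad|d_l|=|\omega_l| .
\]
We group the terms by pairs, as in \eqref{eq:pair}. By dominated convergence, the contribution of the triads with $z\le R$ tends to
\begin{equation}\label{eq:H}
 \iint_{y<x\le R}\frac x{y^4}\Bigl[\one_{x+y\le R}\,\chi_{x+y}H(t)+\chi_{x-y}H(-t)\Bigr]h_xh_y\,dx\,dy,
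\end{equation}
where the three choices of $j$ give the three terms of
\[
 H(t)=\frac{(1+t)^2}2\Bigl[(1-t)^3\log\frac{1-t}{1+t}-\log|1+2t|-t^3\log\frac{2+t}{|t|}\Bigr].
\]
This function is bounded on $(0,1)$ and nonnegative on $(-1,0)$. Its expansion at $0$ is $-2t+O(|t|^3\log(2/|t|))$, with no quadratic term, and the cubic terms are odd. Hence $H(t)+H(-t)\ge-Kt^4\log(2/t)$ on $(0,1)$.

If $\chi_{x-y}<1$ and $y\ge b$, then $t\ge c$. So in all cases the kernel in \eqref{eq:H} is at least $-Kx^{-3}\log(2x/y)$. Near $t=\frac12$, which is the subharmonic resonance, we have in addition $H(-t)\ge-c\log|1-2t|$.

\emph{Step 4: peaked data.}
Now add the peak of width $\eta$ to $u_0$. The constants in Lemmas~\ref{lem:avg}--\ref{lem:M0} are uniform in $\eta$. So, without normalization, $C$, $\ell$ and the integrals of $h$ over unit intervals are bounded uniformly in $\eta$. Consequently, the negative part of \eqref{eq:H} and the limit of the last term of \eqref{eq:fluxformula} are bounded independently of $\eta$ and $R$.

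The function $h$ has mass at least $c$ within distance $K\eta$ of $y_0$. Since $u\ge c\,\cG_0$, it also has mass at least $c$ within distance $K\eta$ of $2y_0$. These pairs contribute at least $c\log(1/\eta)-K$ to \eqref{eq:H}. Letting $R\to\infty$ with $\eta$ fixed, we obtain
\[
 \liminf_{\eps\to0}\eps\Pi\ge c\log(1/\eta)-K .
\]
The right side exceeds $1$ when $\eta$ is small.
\end{proof}

\section{On the Zero-Frequency Sector}\label{sec:rigid}

In this section frequencies are not rescaled, so $X=1$. Parts (a) and (b) of Lemma~\ref{lem:kernel} are scale invariant and still apply. Put
\[
 h_j=\chi_j\omega^2g_j,\qquad u=\omega^2g,\qquad M_j=\int_0^1h_j\,\omega^{-2}\,d\omega .
\]
In view of \eqref{eq:pair}, we call $n_j$ \emph{weakly stationary} on $\{|\omega|>\eps_j\}$ if
\begin{equation}\label{eq:weakstat}
 \iint_{y<x}\cK_\Phi(x,y)\,h_j(x)h_j(y)\,dx\,dy=0
\end{equation}
for every $\Phi\in C^2([0,1])$ that vanishes near $[0,\eps_j]$ and is constant near $1$. By \eqref{eq:kappa}, $\kappa$ is smooth in $(x,t)$ away from $x=1$ and $z=1$, and $\kappa=1+O(t^2)$ there. Therefore
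\begin{equation}\label{eq:ID}
 y^2\cK_\Phi(x,y)\to\Phi''(x)\qquad\text{uniformly as }y\to0 .
\end{equation}
In particular, the integral in \eqref{eq:weakstat} converges absolutely.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
\emph{Step 1: the energy of the slow modes diverges.}
Suppose that $M_j$ is bounded along a subsequence. Then $\int_0^1u\,\omega^{-2}<\infty$. We test with $\Phi(p)=\varphi(p/\eta)$, where $\eta$ is small, $0\le\varphi\in C^2_c((\frac12,4))$, and $\varphi=1$ on $[1,2]$. We let $j\to\infty$ with $\eta$ fixed.

For $x\le16\eta$ we have $|\cK_\Phi|\le K\eta^{-2}y^{-2}\one_{x\ge\eta/4}$. In the limit, these pairs contribute at most $K\eta^{-2}\int_{\eta/4}^{16\eta}u$ in absolute value. For $x>16\eta$,
\[
 \cK_\Phi=\Phi(x-y)\,T(x,-y)+\Phi(y)\,y^{-4}\bigl[\kappa(x,-y)-\kappa(x,y)\bigr].
\]
The first term is nonnegative. The bracket in \eqref{eq:T} equals $2x^2(2-5x^2+4x^4)>0$ at $y=-x$. So $T(x+p,-x)\ge cp$ for small $p$ and $x$ in a compact subset of $(0,1)$. As $u>0$ near $1$, the first term contributes at least $c\eta^2$.

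For the second term we claim that, uniformly for $\eta/2\le y\le4\eta$,
\begin{equation}\label{eq:growth}
 \int_{16\eta}^1\bigl[\kappa(x,-y)-\kappa(x,y)\bigr]u(x)\,dx=u(1)\,y+o(y)\qquad\text{as }\eta\to0 .
\end{equation}
For $x\le\frac12$ the bracket is $O(t^3)$, so this range contributes $O(y^2)\int u\,x^{-2}$. On $[\frac12,1]$, divide the bracket by $y$. The quotient is bounded in $L^1$ by Lemma~\ref{lem:kernel}(a),(b), and it tends to zero uniformly away from $x=1$. Its integral tends to $1$, by the shift used in \eqref{eq:tail}. Since $u$ is continuous, \eqref{eq:growth} follows.

Combining the three contributions, we get for all small $\eta$
\[
 c\,\eta^{-3}\int_\eta^{2\eta}u+c\,\eta^2\le K\eta^{-2}\int_{\eta/4}^{16\eta}u .
\]
Let $m_i$ be the supremum of $\int_\eta^{2\eta}u$ over dyadic $\eta\le2^{-i}$. The first term on the left gives $m_i\le K2^{-i}m_{i-3}$, so $m_i$ decays faster than any power of $2^{-i}$. The second term gives $m_{i-3}\ge c\,2^{-4i}$. This is a contradiction, and hence $M_j\to\infty$.

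\emph{Step 2: identification of the limit.}
Fix $\Phi$ and a small $\nu>0$, and divide \eqref{eq:weakstat} by $M_j$. The pairs with $y\ge\nu$ contribute $O(1/M_j)$. Moreover, $M_j^{-1}\int_0^\nu h_jy^{-2}\,dy\to1$. Letting first $j\to\infty$ and then $\nu\to0$, we deduce from \eqref{eq:ID} that
\[
 \int_0^1u\,\Phi''\,dx=0 .
\]
Here $\Phi'$ is an arbitrary element of $C^1_c((0,1))$. Therefore $u$ is constant, that is, $g(\omega)=g(1)\,\omega^{-2}$.
\end{proof}

\end{document}
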